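\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cvol}{covol}

\begin{document}

\title[A short proof of effective virtual specialness]{A short proof of effective virtual specialness\\ for some arithmetic hyperbolic $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

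\begin{abstract}
DeBlois, Miller and Patel proved that a Kleinian group of covolume $V$, commensurable with the integral orthogonal group of a rational quadratic form, has a subgroup of index $O(V^\epsilon)$ that embeds totally geodesically in a fixed right-angled reflection group of $\mathbb{H}^6$. We give a short proof of their theorem. It works directly with an invariant $\Z$--lattice, and needs no quaternion orders, volume formulas, class field theory or local invariants of forms. The constants are explicit, and the exponent of the determinant of the form in the bound drops from about $3\cdot 10^{13}$ to $1+\epsilon+o(1)$.
\end{abstract}
\maketitle

Scott \cite{Scott} showed that finitely generated subgroups of surface groups are separable by placing a surface group inside a right-angled reflection group. Agol--Long--Reid \cite{ALR} carried this idea to the Bianchi groups and to some cocompact arithmetic groups, using a right-angled polyhedron of dimension six. By Agol's theorem \cite{Agol}, every closed hyperbolic $3$--manifold group is \textit{virtually special}, and so has a finite-index subgroup that embeds in a right-angled Coxeter group. Agol's proof does not estimate the index. DeBlois--Miller--Patel \cite[Thm 2.1]{DMP} obtained an estimate for a class of arithmetic groups, and the purpose of this paper is to give a simpler proof of their theorem.

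The groups in question arise as follows. Let $q$ be a symmetric bilinear form over $\Q$ of signature $(3,1)$. Scaling $q$ does not change its orthogonal group, so we assume that its Gram matrix is integral and put $d=|\det q|$. A real change of basis identifies $\SO^+(q,\Z)$ with a lattice in $\SO^+(3,1)=\mathrm{Isom}^+(\mathbb{H}^3)$, and we consider all lattices commensurable with this one. The target is the reflection group $\Gamma_{P_6}$ of a finite-volume right-angled polyhedron $P_6\subset\mathbb{H}^6$. It has index $2^73^45$ in the group $\mathrm{O}^+(6,1;\Z)$ of integral isometries of $\mathbb{H}^6$; see \cite[Lem 3.4]{ALR} and its proof. Below, $p$ always denotes a prime and $\pi(x)$ is the number of primes up to $x$.

\newcommand\MainStatement{Let $\Gamma<\SO^+(3,1)$ be commensurable with $\SO^+(q,\Z)$, where $q$ is an integral form of signature $(3,1)$ and determinant $-d$. For $\epsilon>0$ put
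\[ C_\epsilon=4^{\pi(2^{1+1/\epsilon})}(52d)^\epsilon,\qquad D=\prod_{p\mid 2d}4(p+1). \]
Then some subgroup $\Delta\le\Gamma$ with $[\Gamma:\Delta]\le C_\epsilon D\cvol(\Gamma)^\epsilon$ admits an injective homomorphism to $\SO^+(6,1;\Z)$ whose image stabilizes a four-dimensional time-like subspace of $\R^{6,1}$.

If $M=\mathbb{H}^3/\Gamma$ is a manifold, then a cover of $M$ of degree at most $2^73^45\,C_\epsilon D\vol(M)^\epsilon$ immerses totally geodesically in $\mathbb{H}^6/\Gamma_{P_6}$.}
\begin{mainthm}\MainStatement\end{mainthm}

One form $q$ serves for a whole commensurability class. Choosing it with $d$ minimal makes $D$ depend only on the class, and $C_\epsilon$ only on the class and $\epsilon$, as in \cite{DMP}. Groups that reverse orientation are covered by first passing to a subgroup of index two, which multiplies $C_\epsilon$ by $2^{1+\epsilon}$. Our $D$ is at most $d^{1+o(1)}$. For comparison, the bounds of \cite{DMP} for diagonal $q$ are
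\[ C_\epsilon\le 2^{\epsilon(14.5+2^{7+1/\epsilon})+2}\,11^2\,d_k^{A_1\omega(d_k)+3/2},\qquad D\le A\,d^{2.975\cdot10^{13}}, \]
where $A$ and $A_1$ are absolute constants, $d_k$ is the absolute discriminant of $\Q(\sqrt{-d})$, and $\omega$ counts distinct prime divisors. Theorem \ref{main} can also replace \cite[Thm 2.1]{DMP} in that paper's application to residual finiteness growth. The geometric ingredient of that application, \cite[Thm 3.6]{DMP}, is a separate result which we do not revisit.

The proof in \cite{DMP} has two halves. The first conjugates a subgroup of $\Gamma$ into one fixed integral orthogonal group. It passes to a quaternion algebra and uses Borel's description of the maximal lattices and their covolumes \cite{Borel81}, a class number estimate, class field theory and the effective Chebotarev theorem. The second half follows \cite{ALR} in adding three variables to the form. It builds the complementary form from Hasse--Witt invariants and Linnik's theorem, and bounds the denominators of a rational equivalence by iterating a theorem of Cassels.

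The closest later work is that of Chu \cite{Chu2}, who had earlier treated the Bianchi groups by explicit matrices \cite{Chu1}. Following Allcock \cite{Allcock}, she replaces the second half by a gluing construction: after applying Watson's reduction \cite{Watson}, she produces a complementary $\Z$--lattice from Conway--Sloane $p$--adic symbols and the existence theorem for genera. To reach the whole commensurability class she still relies on the first half of \cite{DMP}. She also states that the factor $D$ can then be taken independent of the form. We neither use nor recover that statement; see the remark in Subsection \ref{sec:embed}.

Our starting point is that there is no need to move $\Gamma$ into a fixed group. \textit{Every} integral $\Z$--lattice $N\subset\R^{3,1}$ embeds in $\Z^{6,1}$, and the isometries acting trivially on $N^*/N$ extend, whatever the embedding is. So the complement never has to be computed, and $N$ may be chosen to suit $\Gamma$. We find such an $N$, with $N^*/N$ controlled by $d$, after passing to a subgroup of index at most two a number of times. Each passage belongs to a prime $p$, and if $p\nmid 2d$ it leaves an invariant isotropic subspace in $N/pN$. By strong approximation, each such passage therefore contributes a factor of at least $p$ to the covolume of the subgroup.

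The individual tools are classical. Lemma \ref{neighbor} is a form of Kneser's neighbor construction \cite{Kneser}, and extending isometries that are trivial on $N^*/N$ is standard in the theory of discriminant forms \cite{Nikulin}. The two operations in Lemma \ref{reduce} are Watson's, as in \cite{Chu2}, and Lemma \ref{multiplier} is a case of the known description of commensurators \cite{Borel66}. The final comparison of a factor $2$ with a factor $p$ is also the source of the exponent $\epsilon$ in \cite[Prop 2.3]{DMP}, where it is adapted from \cite{LMM}. Our contribution is to combine these tools so that both halves of the earlier proof can be dropped.


\section{Arithmetic Preliminaries}

Here we fix notation, state the standard theorems that we use, and draw one consequence of strong approximation.

\subsection{$\Z$--Lattices and Their Duals}
We write $x\circ y$ for the Lorentzian product on $\R^{n,1}$ and $\SO^+(n,1)$ for the identity component of its isometry group. A \textbf{$\Z$--lattice} $L\subset\R^{n,1}$ is the $\Z$--span of a basis. Its stabilizer in $\SO^+(n,1)$ is $\SO^+(L)$, and its \textbf{dual} is $L^*=\{x\mid x\circ L\subset\Z\}$. Among $\Z$--lattices with the same $\Q$--span, duality exchanges sums and intersections.

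We call $L$ \textbf{integral} if $L\subset L^*$. In that case $L^*/L$ is a finite group whose order is the absolute value of the Gram determinant. It carries a non-degenerate $\Q/\Z$--valued form and is the orthogonal sum of its $p$--parts. If $L\subset N\subset L^*$, then the orthogonal complement of $N/L$ is $N^*/L$.

\begin{lemma}\label{neighbor}
Let $K$ and $L$ be integral $\Z$--lattices with $\Q K=\Q L$. Then $L$ lies in an integral $\Z$--lattice $N$ such that $[N^*:N]$ divides $[K^*:K]$.
\end{lemma}
\begin{proof}
Put $N=L+(K\cap L^*)$. Since $L\subset L^*$, we have
\[ N^*=L^*\cap(K^*+L)=L+(K^*\cap L^*)\supset N. \]
Thus $N^*/N$ is a quotient of $(K^*\cap L^*)/(K\cap L^*)$, which embeds in $K^*/K$.
\end{proof}

\subsection{Classical Theorems}
We quote the following facts.
\begin{enumerate}
\item[(A)] (Meyer) A non-degenerate indefinite quadratic form over $\Q$ in at least five variables is isotropic. Hence one in at least four variables represents every non-zero rational number \cite[Ch IV, \S 3.2]{Serre}.
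\item[(B)] A $\Z$--lattice $N\subset\R^{6,1}$ with $N=N^*$ is isometric to $\Z^{6,1}$ \cite[Ch V, \S 2]{Serre}.
\item[(C)] (Borel density) A real $4\times4$ matrix that commutes with a lattice in $\SO^+(3,1)$ commutes with all of $\SO^+(3,1)$, and so is scalar \cite{Borel60}.
\item[(D)] If $N\subset\R^{3,1}$ is integral, then $\SO^+(N)$ has finite covolume \cite{BHC}, and this covolume exceeds $1/26$ \cite{CF}.
\item[(E)] (Strong approximation) Let $N\subset\R^{3,1}$ be integral and let $\mathcal{P}$ be a finite set of odd primes not dividing $[N^*:N]$. Then the image of $\SO^+(N)$ in $\prod_{p\in\mathcal{P}}\SO(N/pN)$ contains $\prod_{p\in\mathcal{P}}\Omega(N/pN)$, where $\Omega$ is the kernel of the spinor norm.
\end{enumerate}
Statement (E) is \cite[Thm 7.12]{PR} together with Hensel's lemma, applied to the spin group of $N$, whose real points form the connected non-compact group $\SL(2,\mathbb{C})$. The number $1/26$ in (D) serves only to make $C_\epsilon$ explicit. Any positive lower bound would do, such as the one supplied by the Kazhdan--Margulis theorem \cite{KM}.

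\begin{lemma}\label{volume}
Let $N$ and $\mathcal{P}$ be as in \textup{(E)}. Suppose that a finite-index subgroup $G\le\SO^+(N)$ stabilizes a non-zero totally isotropic subspace $U_p\subset N/pN$ for each $p\in\mathcal{P}$. Then
\[ \cvol(G)\ge\frac1{26}\prod_{p\in\mathcal{P}}p^{\,3-\dim U_p}. \]
\end{lemma}
\begin{proof}
The form on $N/pN$ is non-degenerate, so $U_p$ is a line or a plane. There are two non-degenerate quadratic spaces of dimension four over $\F_p$; see \cite[Ch 11, 12]{Taylor}. In one, $\Omega$ acts on the isotropic lines as $\PSL(2,\F_{p^2})$ acts on $\mathbb{P}^1(\F_{p^2})$, and there are no totally isotropic planes. In the other, it acts on them as $\PSL(2,\F_p)^2$ acts on $\mathbb{P}^1(\F_p)^2$, and the totally isotropic planes are the fibers of the two projections. So the $\Omega$--orbit of $U_p$ has more than $p^2$ elements if $U_p$ is a line, and more than $p$ if it is a plane. By (E), the index $[\SO^+(N):G]$ is at least the product of these orbit sizes. Now apply (D).
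\end{proof}


\section{Index bounds}

This section contains the proof of the main theorem, which we restate.

\begin{thm}\label{main}\MainStatement\end{thm}

Subsection \ref{sec:embed} provides the homomorphism, Subsection \ref{sec:lattice} finds a $\Z$--lattice adapted to $\Gamma$, and Subsection \ref{sec:proof} puts the two together.

\subsection{}\label{sec:embed}
We begin with the passage from dimension three to dimension six, which involves no estimates.

\begin{prop}\label{embed}
For each integral $\Z$--lattice $N\subset\R^{3,1}$ there is a linear isometric embedding $\R^{3,1}\to\R^{6,1}$ taking $N$ into $\Z^{6,1}$. If $\gamma\in\SO^+(N)$ acts trivially on $N^*/N$, then its extension $\hat\gamma$ by the identity on the orthogonal complement of $\R^{3,1}$ lies in $\SO^+(6,1;\Z)$.
\end{prop}
\begin{proof}
Take an orthogonal basis $u_1,\dots,u_4$ of $\Q N$ with $u_4$ time-like. For $i=1,\dots,4$ in turn, choose $v_i\in\Q^{6,1}$ orthogonal to $v_1,\dots,v_{i-1}$ with $v_i\circ v_i=u_i\circ u_i$. This is possible by (A), since the orthogonal complement of $v_1,\dots,v_{i-1}$ has signature $(7-i,1)$. We may thus regard $N$ as a subgroup of $\Q^{6,1}$. Lemma \ref{neighbor}, with $K=\Z^{6,1}$ and $L=N\oplus(N^\perp\cap\Z^{6,1})$, places $N$ in a self-dual $\Z$--lattice. By (B), an isometry of $\R^{6,1}$ carries that $\Z$--lattice to $\Z^{6,1}$.

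Now let $x\in\Z^{6,1}$, and let $y$ be its orthogonal projection to $\R N$. Then $y\circ N=x\circ N\subset\Z$, so $y\in N^*$. Therefore $\hat\gamma x-x=\gamma y-y\in N\subset\Z^{6,1}$.
\end{proof}

\begin{remark}
Little is lost by requiring a trivial action on $N^*/N$. If $N$ is primitive in $\Z^{6,1}$ with orthogonal complement $N'$, then $N^*/N\cong N'^*/N'$, equivariantly for the stabilizer of $N$ in $\mathrm{O}(6,1;\Z)$ \cite{Nikulin}. As $N'$ is definite of rank three, this stabilizer acts on $N^*/N$ through a group of order at most $48$. This is why we keep the factors $p+1$ in $D$.
\end{remark}

\subsection{}\label{sec:lattice}
Fix $\Gamma$ as in Theorem \ref{main}. Let $K\subset\R^{3,1}$ be the $\Z$--lattice with Gram matrix $q$ for which $\SO^+(K)=\SO^+(q,\Z)$, so that $[K^*:K]=d$. Let $\Gamma_0$ be the stabilizer of $\Q K$ in $\Gamma$. It contains $\Gamma\cap\SO^+(K)$, and so has finite index in $\Gamma$. Call a prime \textbf{good} if it does not divide $2d$.

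\begin{lemma}\label{reduce}
There is a $\Gamma_0$--invariant integral $\Z$--lattice $L$, with $\Q L$ a real multiple of $\Q K$, such that each $p$--part $A_p$ of $L^*/L$ is an $\F_p$--vector space of dimension at most two. If $p$ is good, then $A_p$ is either zero or a plane with exactly two isotropic lines.
\end{lemma}
\begin{proof}
The $\Gamma_0$--orbit of $K$ is finite, and its intersection is a $\Gamma_0$--invariant integral $\Z$--lattice in $\Q K$. Enlarge it to a $\Z$--lattice $J$ that is maximal with these properties; this is possible because every integral enlargement lies in its dual. The exponent $e$ of $J^*/J$ is square-free. Indeed, if $p^2\mid e$ then $J+\frac ep J^*$ is invariant and strictly larger than $J$, and it is integral because
\[ \tfrac ep x\circ\tfrac ep y=\tfrac e{p^2}\,(ex\circ y)\in\Z\qquad\text{for }x,y\in J^*. \]
So the $p$--part $B_p$ of $J^*/J$ is an $\F_p$--vector space of dimension at most four.

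By Lemma \ref{neighbor}, $J$ lies in an integral $J'$ with $[J'^*:J']$ dividing $d$. For good $p$, the $p$--part of $J'/J$ is then its own orthogonal complement in $B_p$. Hence $\dim B_p\in\{0,2,4\}$. If the dimension is two, then $B_p$ has an isotropic line, and so has exactly two since $p$ is odd.

It remains to remove the dimensions above two. Let $a$ be the product of all primes with $\dim B_p\ge3$, and put
\[ L=a^{-1/2}(J\cap aJ^*),\qquad\text{so that}\qquad L^*=a^{-1/2}(J+aJ^*)\supset L. \]
Then $L$ is integral and $\Gamma_0$--invariant. We compute $A_p$ by localizing at $p$. If $p\nmid a$, then $A_p$ is $B_p$ with its form multiplied by the unit $1/a$. If $p\mid a$, then $aJ^*_{(p)}=pJ^*_{(p)}\subset J_{(p)}$, so $A_p\cong J_{(p)}/pJ^*_{(p)}$. This has dimension $4-\dim B_p$, which is at most one, and is zero when $p$ is good.
\end{proof}

Fix such an $L$, and write matrices with respect to a basis of it. Then $\Gamma_0$ is the set of elements of $\Gamma$ with rational matrices. The other elements are rational up to a scalar.

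\begin{lemma}\label{multiplier}
For each $\gamma\in\Gamma$ there is a unique positive integer $\mu(\gamma)$ such that $\sqrt{\mu(\gamma)}\,\gamma$ is an integer matrix whose entries have greatest common divisor one. The induced map $\Gamma\to\Q^*/(\Q^*)^2$ is a homomorphism with kernel $\Gamma_0$.
\end{lemma}
\begin{proof}
As $h$ ranges over the lattice $\Gamma_0\cap\gamma^{-1}\Gamma_0\gamma$, the conditions $Xh=(\gamma h\gamma^{-1})X$ form a system of linear equations in the matrix $X$ with rational coefficients. By (C), its space of real solutions is $\R\gamma$. So for a unique $c>0$, the matrix $g=c\gamma$ has integer entries with greatest common divisor one. Since $gx\circ gy=c^2\,x\circ y$ on $L$, the number $\mu(\gamma)=c^2$ is rational. It is an integer because $c^4=\det g$. Finally, the class of $c$ in $\R^*/\Q^*$ is multiplicative in $\gamma$, and it is trivial exactly when $\gamma$ is rational.
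\end{proof}

Let $S$ be the set of good primes that divide some $\mu(\gamma)$ to an odd power, and let $T$ be the set of good primes with $A_p\ne0$. Both sets are finite, the first because $\Gamma/\Gamma_0$ is finite. They may overlap. The next proposition shows that they bound an index from above and a covolume from below.

\begin{prop}\label{adapted}
There are an integral $\Z$--lattice $N$ with $N^*/N\cong\bigoplus_{p\mid 2d}A_p$ and a subgroup $\Gamma_1\le\Gamma\cap\SO^+(N)$ such that
\[ [\Gamma:\Gamma_1]\le 2^{\omega(2d)+|S|+|T|}\qquad\text{and}\qquad\cvol(\Gamma_1)\ge\frac1{26}\prod_{p\in S}p\prod_{p\in T}p. \]
\end{prop}
\begin{proof}
For each $p\in T$, choose one of the two isotropic lines $\ell_p\subset A_p$. Define $N$ by $L\subset N\subset L^*$ and $N/L=\bigoplus_{p\in T}\ell_p$. Each $\ell_p$ is its own orthogonal complement in $A_p$, so $N$ is integral and $N^*/N\cong\bigoplus_{p\mid2d}A_p$. Let $\Gamma_1$ be the subgroup of $\Gamma_0$ that stabilizes every $\ell_p$. It preserves $N$, and $[\Gamma_0:\Gamma_1]\le2^{|T|}$. By Lemma \ref{multiplier}, $\Gamma/\Gamma_0$ embeds in the subgroup of $\Q^*/(\Q^*)^2$ generated by $S$ and the primes dividing $2d$. This proves the first inequality.

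For the second we exhibit invariant isotropic subspaces. Suppose first that $p\in T$. The image $H$ of $L$ in $N/pN$ is a $\Gamma_1$--invariant hyperplane. Let $x\in L^*$ represent an element of $A_p$ outside $\ell_p$. Then $px\in L$, $px\notin pN$ and $px\circ L\subset p\Z$. So the class of $px$ spans $H^\perp$ and lies in $H$. Thus $U_p=H^\perp$ is a $\Gamma_1$--invariant isotropic line.

Suppose next that $p\in S-T$, so that $N/pN=L/pL$. Choose $\gamma\in\Gamma$ with $p\mid\mu(\gamma)$, put $g=\sqrt{\mu(\gamma)}\,\gamma$, and let $U_p$ be the image of $gL$ in $L/pL$. It is non-zero because some entry of $g$ is prime to $p$. It is totally isotropic because $gx\circ gy=\mu(\gamma)\,x\circ y$. It is invariant under $\Gamma_0$, and hence under $\Gamma_1$, because $\gamma$ normalizes $\Gamma_0$.

Lemma \ref{volume} with $\mathcal{P}=S\cup T$ now gives
\[ 26\cvol(\Gamma_1)\ge\prod_{p\in S-T}p\prod_{p\in T}p^2\ge\prod_{p\in S}p\prod_{p\in T}p.\qedhere \]
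\end{proof}

\subsection{}\label{sec:proof}
We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ and $\Gamma_1$ from Proposition \ref{adapted}, and let $\Delta$ be the kernel of the action of $\Gamma_1$ on $N^*/N$. By Proposition \ref{embed}, the map $\gamma\mapsto\hat\gamma$ is an injective homomorphism $\Delta\to\SO^+(6,1;\Z)$. Its image stabilizes the time-like subspace $\R^{3,1}\subset\R^{6,1}$.

A non-degenerate symmetric form of dimension at most two over $\F_p$ has at most $2(p+1)$ isometries. For odd $p$ the number is $1$, $2$ or $2(p\pm1)$, and for $p=2$ it is at most $|\GL(2,\F_2)|=6$. Hence
\begin{equation}\label{index}
[\Gamma:\Delta]\le2^{\omega(2d)+|S|+|T|}\prod_{p\mid2d}2(p+1)=2^{|S|+|T|}D.
\end{equation}
Put $V=\cvol(\Gamma)$. Since $\cvol(\Gamma_1)=[\Gamma:\Gamma_1]\,V$, the two inequalities of Proposition \ref{adapted} give
\begin{equation}\label{primes}
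\prod_{p\in S}\frac p2\ \prod_{p\in T}\frac p2\le26\cdot2^{\omega(2d)}\,V\le52d\,V.
\end{equation}
Now $(p/2)^\epsilon\ge1$ for every prime, and $(p/2)^\epsilon\ge2$ once $p>2^{1+1/\epsilon}$. Each of the remaining $\pi(2^{1+1/\epsilon})$ primes occurs at most twice on the left of \eqref{primes}. Raising \eqref{primes} to the power $\epsilon$ therefore yields
\[ 2^{|S|+|T|}\le4^{\pi(2^{1+1/\epsilon})}(52d\,V)^\epsilon=C_\epsilon V^\epsilon. \]
With \eqref{index}, this proves the first assertion.

For the second, let $\Delta'=\{\gamma\in\Delta\mid\hat\gamma\in\Gamma_{P_6}\}$, which has index at most $2^73^45$ in $\Delta$. After a change of sign if necessary, the embedding $\R^{3,1}\to\R^{6,1}$ restricts to a $\Delta'$--equivariant totally geodesic embedding $\mathbb{H}^3\to\mathbb{H}^6$. This descends to the required immersion $\mathbb{H}^3/\Delta'\to\mathbb{H}^6/\Gamma_{P_6}$.
\end{proof}

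\subsection{}
For a particular manifold it is best to use \eqref{index} and \eqref{primes} directly. They require only the volume and the primes dividing $d$.

\begin{example}
Let $M=\mathbb{H}^3/\Gamma$ be the $5/1$ Dehn filling of the census manifold m306. According to \cite[Ex 2.14]{DMP}, its volume is $3.66386\ldots$ and one may take $q=\langle1,2,5,-10\rangle$. Then $d=100$ and $D=12\cdot24=288$, and the middle term of \eqref{primes} is less than $382$. The smallest good primes are $3$, $7$ and $11$, and $(\frac32\cdot\frac72\cdot\frac{11}2)^2>833$, so $|S|+|T|\le5$. By \eqref{index}, a subgroup of $\Gamma$ of index at most $2^5\cdot288=9216$ embeds in $\SO^+(6,1;\Z)$ as in Theorem \ref{main}. The corresponding bound in \cite{DMP} is $16\cdot1600^{42}$.
\end{example}


\end{document}
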